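# Algebraic automorphisms of the de Rham moduli space of a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the algebraic isomorphisms between moduli spaces of flat $\mathrm{SL}_r(\mathbb C)$-connections on compact Riemann surfaces, for all ranks $r\ge2$ and genera $g\ge2$. Each is composed of an isomorphism of curves, possibly duality, and a twist by an $r$-torsion line bundle. In particular, the automorphism group is finite. We also determine the algebraic automorphisms of the Dolbeault and Hodge moduli spaces. This answers the de Rham and Dolbeault parts of a question of Baraglia, Biswas and Schaposnik.

## 1. Introduction

Let $X$ be a smooth connected complex projective curve of genus $g\ge2$, with canonical bundle $K$ and Jacobian $J$. Let $r\ge2$ and $n=(r^2-1)(g-1)$.

Let $H=H(X,r)$ be the Hodge moduli space of semistable $\lambda$-connections $(\lambda,E,\nabla)$ of rank $r$ with determinant $(\mathcal O_X,\lambda d)$. It has a function $\lambda:H\to\mathbb A^1$ and a *scaling* action $t\cdot(\lambda,E,\nabla)=(t\lambda,E,t\nabla)$. The de Rham and Dolbeault moduli spaces are
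$$M=\lambda^{-1}(1),\qquad D=\lambda^{-1}(0).$$
All morphisms are algebraic unless stated otherwise.

Given an isomorphism $\sigma:X_2\to X_1$, a sign $\epsilon=\pm1$ and an $r$-torsion line bundle $L$ on $X_2$, we get an isomorphism
$$H(X_1,r)\to H(X_2,r),\qquad E\mapsto \sigma^*E^{\epsilon}\otimes L .$$
Here $E^{-1}$ is the dual, and $L$ carries $\lambda$ times its connection with finite monodromy. We call these isomorphisms, and their restrictions to $M$ and $D$, *standard*. They preserve $\lambda$ and commute with scalings.

### Previous results

* Kouvidakis and Pantev [KP] determined the automorphisms of the moduli space $N$ of semistable bundles with trivial determinant, for $g\ge3$.
* Biswas and Muñoz [BM] proved that the variety $M$ determines $X$, for $g\ge3$ with genus and rank fixed. Their theorem does not classify isomorphisms.
* Biswas, Gómez, Hoffmann and Logares [BGHL] proved analytic Torelli theorems for $D$, $H$ and the Deligne–Hitchin space.
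* Baraglia [Ba] determined the holomorphic automorphism group of $D$ for $g\ge3$. It is infinite-dimensional.
* Baraglia, Biswas and Schaposnik [BBS], and Biswas and Heller [BH], studied the automorphism groups in rank one. Hu, Huang and Zong [HHZ] obtained structural results on automorphisms of higher rank Hodge and twistor spaces.

The introduction of [BBS] asks which of Baraglia's automorphisms are algebraic. It also asks for the automorphism groups of the $\mathrm{SL}_r$ de Rham and Betti spaces. Marché and Simon [MS] settled the algebraic Betti problem for $r=2$. For the de Rham space, to my knowledge, even finiteness of the algebraic automorphism group was unknown.

### New results

**Theorem A.** *Let $X_1,X_2$ have genus at least $2$, and let $r_1,r_2\ge2$. If $f:M(X_1,r_1)\to M(X_2,r_2)$ is an isomorphism, then $r_1=r_2$ and $f$ is standard. The group $\Gamma=\operatorname{Aut}M(X,r)$ is*
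$$\Gamma=\begin{cases}J[r]\rtimes(\operatorname{Aut}X\times\mathbb Z/2)&r\ge3,\\ J[2]\rtimes\operatorname{Aut}X& r=2,\ g\ge3,\\ J[2]\rtimes(\operatorname{Aut}X/\langle\iota\rangle)&r=g=2,\end{cases}$$
*where $\iota$ is the hyperelliptic involution.*

No compatibility with the symplectic form is assumed. Algebraicity is essential, because the mapping class group acts holomorphically on $M$.

**Theorem B.** *Every isomorphism $D(X_1,r_1)\to D(X_2,r_2)$, and every isomorphism $H(X_1,r_1)\to H(X_2,r_2)$, is a standard isomorphism composed with a scaling. Moreover, $\operatorname{Aut}D=\operatorname{Aut}H=\mathbb C^*\times\Gamma$.*

Corollary 7.2 treats $\mathrm{GL}_r$-connections. We do not treat other structure groups or the Betti space.

### Method

The key idea of [BGHL] is that the zero section $N\subset H$ is rigid. The scaling action identifies an open part of $H$ with the normal bundle of the stable locus of $N$, and this bundle has no nonzero sections. In §6 we use this idea to show that an equivariant automorphism of $H$ is determined by its restriction to $D$.

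The obstacle to applying it to $M$ is that $M$ has neither a scaling action nor a zero section. Our main step, Theorem 4.2, shows that every isomorphism of de Rham spaces extends to the Hodge spaces. We prove it by reduction modulo $p$, where $p$-curvature makes $M$ proper over an affine space. This use of reduction is inspired by the work of Tsuchimoto [Ts] and Belov-Kanel and Kontsevich [BK] on the Weyl algebra.

## 2. Known results used

### Over $\mathbb C$

**(F1)** The varieties $H,M,D$ are normal, irreducible and quasi-projective. The scheme-theoretic fibres of $\lambda$ over $1$ and $0$ are $M$ and $D$, of dimension $2n$. The map $\lambda$ is smooth at stable points, and the non-stable loci of $M$ and $D$ have codimension at least $2$. For every $x\in H$, the limit $\lim_{t\to0}t\cdot x$ exists. See [S1, §11] and [S2, §§9–10].

**(F2)** Let $N^s\subset N$ be the stable locus, and let $V\subset H$ be the open set where the underlying bundle is stable. Then $V$ is a vector bundle over $N^s$, with an exact sequence
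$$0\to T^*N^s\to V\xrightarrow{\lambda}\mathcal O\to0$$
(compare [BGHL, §3]). We also use the following facts.

* The group $\operatorname{Pic}N^s$ is cyclic [DN].
* If $(g,r)\ne(2,2)$, then $D\setminus V$ has codimension at least $2$ in $D$ [Fa, Theorem II.6].
* If $(g,r)=(2,2)$, then $N=\mathbb P^3$ and $N^s$ is the complement of a quartic [NR].
* A general stable bundle has no nonzero nilpotent Higgs field [Lau].

**(F3)** The stable locus of $H$ is the twistor family over $\mathbb C$ of the hyperkähler manifold $D^{st}$ of stable Higgs bundles [S2, Theorem 4.2]. As for any twistor family, the holomorphic symplectic form identifies its Kodaira–Spencer class at $0$ with a nonzero multiple of the Kähler class in $H^1(D^{st},\Omega^1)$.

### Spectral curves

Here the ground field $k$ is algebraically closed, of characteristic $0$ or $p>r$. Put
$$A=\bigoplus_{i=2}^rH^0(X,K^i),\qquad t\cdot(a_i)=(t^ia_i).$$
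Then $\dim A=n$. For $a\in A$, let $\pi:S_a\to X$ be the curve in $T^*X$ defined by
$$Q_a=y^r+a_2y^{r-2}+\dots+a_r.$$
We have $\pi_*\mathcal O_{S_a}=\bigoplus_{i=0}^{r-1}K^{-i}$. Let $A^\circ$ be the dense open set where $S_a$ is smooth. For $a\in A^\circ$, the map $\pi^*:J\to J(S_a)$ is injective, and $P_a=\ker(\operatorname{Nm}:J(S_a)\to J)$ is an abelian variety of dimension $n$.

**(F4)** The Hitchin map $h:D\to A$ is proper [Ni]. If $S_a$ is integral, then $h^{-1}(a)$ parametrizes the rank one torsion-free sheaves on $S_a$ whose direct image has trivial determinant. Over $A^\circ$, the map $h$ is a torsor under the abelian scheme $P=(P_a)$ [BNR]. Stein factorization therefore gives $\mathcal O(D)=\mathbb C[A]$ over $\mathbb C$.

### Reduction modulo $p$

Choose a finitely generated ring $R\subset\mathbb C$ over which $X$ has a smooth projective model. Langer's relative moduli scheme gives a model $H_R$ of $H$; see [Lan, Theorem 1.1] and [CZ, §2.2]. We enlarge and localize $R$ as needed. A subscript $k$ denotes the geometric fibre at a closed point of $\operatorname{Spec}R$, of characteristic $p$.

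By spreading out, we may assume that $p>r$, that $H_k,M_k,D_k$ are normal and integral, and that the stable locus is smooth.

The natural map from the moduli scheme of $X_k$ to $H_k$ is a universal homeomorphism [Al, Proposition 5.2.9]. It is an isomorphism on the stable locus [Lan]. By normality, $H_k$ is thus the reduced moduli scheme of $X_k$.

Let $A'$ be the Hitchin base of the Frobenius twist $X'$ of $X_k$.

**(P1)** The characteristic polynomial of the $p$-curvature defines a morphism $\chi:H_k\to A'$ with $\chi(t\cdot x)=t^p\cdot\chi(x)$. On $D_k$ it is $h$ followed by the relative Frobenius of $A$. The morphism $(\chi,\lambda):H_k\to A'\times\mathbb A^1$ is proper. See [LP], [Lan] and [CZ, §2.2, Theorem 2.14].

**(P2)** Over $A'^\circ$, the map $\chi:M_k\to A'$ is a torsor under the Prym scheme of $X'$.

For $\mathrm{GL}_r$, with the relative Picard scheme in place of the Prym scheme, (P2) is due to Bezrukavnikov and Braverman [BB]; see also [Gr]. The fixed determinant version follows in this way.

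The connections in question are irreducible, hence stable. Their determinants have zero $p$-curvature, so Cartier descent regards them as points of $\operatorname{Pic}X'$. A line bundle on $S_a$, given by a cocycle $u_{ij}\in(\pi_*\mathcal O_{S_a})^\times$, acts by regluing $E$, and
$$\det(u_{ij}|E)=\operatorname{Fr}^*\operatorname{Nm}(u_{ij}).$$
The determinant is therefore equivariant for the smooth surjection $\operatorname{Nm}$. Its fibre is a torsor under $\ker\operatorname{Nm}$.

Since $M_k$ is integral and $A'$ is normal, (P1), (P2) and Stein factorization give
$$\mathcal O(M_k)=k[A'].\tag{1}$$

## 3. Prym varieties detect the scaling action

In this section $k$ is algebraically closed, of characteristic zero or greater than the ranks involved. An infinitesimal counterpart of the next lemma, over $\mathbb C$, appears in [Ba].

**Lemma 3.1.** *For any abelian variety $B$, the set $\{a\in A^\circ:P_a\cong B\}$ is a finite union of $\mathbb G_m$-orbits.*

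*Proof.* The isogeny $P_a\times J\to J(S_a)$, $(z,w)\mapsto z+\pi^*w$, has kernel killed by $r$. Since $r$ is invertible, $(B\times J)[r]$ has finitely many subgroup schemes. So there are finitely many possibilities for $J(S_a)$.

An abelian variety has finitely many principal polarizations up to automorphism (Narasimhan–Nori; see [Mi, Theorem 18.1]). By Torelli's theorem, there are finitely many possibilities for the curve $S=S_a$.

For each $S$ there are finitely many maps $\pi:S\to X$ of degree $r$. Indeed, they form a scheme of finite type with tangent spaces $H^0(S,\pi^*K^{-1})=0$.

Finally, fix $(S,\pi)$ and one realization as a spectral curve $S_a$, with tautological section $y$. The formula for $\pi_*\mathcal O_S$ gives
$$H^0(S,\pi^*K)=H^0(X,K)\oplus ky.$$
The tautological section of any other realization has trace zero, so it equals $ty$ for some $t\ne0$. Its characteristic polynomial is $Q_{t\cdot a}$. ∎

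From now on, subscripts $1,2$ on spaces refer to two pairs $(X_1,r_1)$ and $(X_2,r_2)$.

**Lemma 3.2.** *Let $\varphi:A_1\to A_2$ be an isomorphism of varieties. Suppose $P_a\cong P_{\varphi(a)}$ for all $a$ in $U=A_1^\circ\cap\varphi^{-1}(A_2^\circ)$. Then $\varphi$ is $\mathbb G_m$-equivariant, and the ranks and genera agree.*

*Proof.* For $a\ne0$, let $C_a=\mathbb G_m\cdot a\cup\{0\}$ be the orbit closure. If $a\in U$, Lemma 3.1 shows that $\varphi(C_a\cap U)$ lies in finitely many orbits. By irreducibility, $\varphi(C_a)=C_{\varphi(a)}$. Distinct orbit closures meet exactly in $0$, so $\varphi(0)=0$.

Take $a$ general. In rank $2$, the curve $C_a$ is a line. In higher rank it has coordinate ring $k[t^2,t^3]$, so it is singular, with normalization $t\mapsto t\cdot a$. Thus either both ranks equal $2$ or both exceed $2$.

In either case, $\varphi$ induces an isomorphism between the normalizations of $C_a$ and $C_{\varphi(a)}$. This is an automorphism of $\mathbb A^1$ fixing $0$, hence linear. Therefore $\varphi(t\cdot a)=t\cdot\varphi(a)$ for general $a$, and so for all $a$.

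The weights of the tangent space at $0$ determine $r$, and the multiplicity of weight $2$ is $3g-3$. ∎

## 4. The de Rham space determines its Hodge degeneration

**Lemma 4.1.** *Over $\mathbb C$, we have $\dim_{\mathbb Q}\operatorname{Pic}(M)\otimes\mathbb Q\le1$.*

*Proof.* Since $M$ is normal, it suffices to bound the rank of $\operatorname{Cl}(M)$. The open set $M\cap V$ is an affine-space bundle over $N^s$, so its class group is $\operatorname{Pic}N^s$.

Suppose $(g,r)\ne(2,2)$, and let $Z\subset M\setminus V$ be a prime divisor. The closure of $\mathbb G_m\cdot Z$ is a divisor of $H$ disjoint from $V$. It meets $D$ because limits exist. Since $D$ is Cartier, the intersection has dimension $2n-1$, contradicting (F2). Hence $\operatorname{Cl}(M)$ is cyclic.

Suppose $(g,r)=(2,2)$. Now $\operatorname{Pic}N^s$ is finite, so it suffices to show that $M\setminus V$ has at most one component of dimension $5$. By (F1), we may ignore reducible connections. The irreducible connections on a fixed bundle $E$, up to isomorphism, form a family of dimension at most
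$$h^0(\operatorname{End}_0E\otimes K)-h^0(\operatorname{End}_0E)=3.$$

If $E$ is not stable, it has a line subbundle $L$ of degree at least $0$. An irreducible connection has nonzero second fundamental form $\beta\in H^0(L^{-2}K)$. So either $L^2=K$ or $\deg L=0$. If $L^2$ is $K$ or $\mathcal O$, then $E$ moves in a family of dimension at most $1$. These cases contribute dimension at most $4$.

In the remaining case, $H^1(L^2)$ is one-dimensional. The Serre pairing of $\beta$ with the extension class of $E$ is, up to sign, the Atiyah class of $L$, which vanishes. Hence $E=L\oplus L^{-1}$. The connections on these bundles are parametrized by an affine-space bundle over $J\setminus J[2]$, which is irreducible. ∎

**Theorem 4.2.** *Every isomorphism $f:M_1\to M_2$ extends to a $\mathbb G_m$-equivariant isomorphism $F:H_1\to H_2$ preserving $\lambda$.*

*Proof.* Since $H_i\setminus D_i=\mathbb G_m\times M_i$, the formula $F(t\cdot x)=t\cdot f(x)$ defines an isomorphism away from $\lambda=0$. We must extend it.

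Choose ample line bundles $\Lambda_i$ on $H_i$. By Lemma 4.1, there are integers $(e_1,e_2)\ne(0,0)$ with
$$\Lambda_1^{e_1}|_{M_1}\cong f^*(\Lambda_2^{e_2}|_{M_2}).\tag{2}$$
Spread out $f$, its inverse, the ample bundles and (2) over a ring $R$ as in §2. In Steps 1–3 we work at an arbitrary geometric closed point of $\operatorname{Spec}R$, and omit the subscript $k$.

*Step 1: the induced map on Hitchin bases is equivariant.* By (1), $f$ induces an isomorphism $\varphi:A_1'\to A_2'$ with $\chi_2f=\varphi\chi_1$. By (P2), it satisfies the hypothesis of Lemma 3.2. So $\varphi$ is equivariant, and (P1) gives
$$(\chi_2,\lambda)\circ F=(\varphi\times\mathrm{id})\circ(\chi_1,\lambda).$$

*Step 2: $F$ is an isomorphism in codimension one.* Put
$$U_1=A_1'^\circ\cap\varphi^{-1}(A_2'^\circ),\qquad U_2=\varphi(U_1),\qquad W_i=\chi_i^{-1}(U_i)\subset H_i.$$
The points of $W_i$ are stable, so $W_i$ is smooth. The map $W_i\to U_i\times\mathbb A^1$ is proper, and its reduced fibres are abelian varieties. For $\lambda\ne0$ this follows from (P2) by scaling. For $\lambda=0$ it follows from (P1) and (F4).

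The closure of the graph of $F:W_1\dashrightarrow W_2$ is proper and birational over the smooth variety $W_1$. If this projection were not an isomorphism, one of its fibres would contain a rational curve, by Abhyankar's theorem [De, Proposition 1.43]. That curve would embed in a fibre of $W_2\to U_2\times\mathbb A^1$, which is impossible.

The same argument applies to $F^{-1}$, so $F:W_1\to W_2$ is an isomorphism. As $D_i$ is irreducible and meets $W_i$, the set $D_i\setminus W_i$ has codimension at least $2$ in $H_i$.

*Step 3: $F$ is an isomorphism.* By (P2), $M_1$ contains a complete curve. Taking degrees in (2) on this curve shows that $e_1,e_2$ are nonzero and have the same sign. Replacing the $\Lambda_i$ by positive powers, we may assume $e_1=e_2=1$.

The divisor $D_1=\operatorname{div}\lambda$ is prime and principal. Hence
$$\operatorname{Cl}(H_1)\cong\operatorname{Cl}(\mathbb G_m\times M_1)\cong\operatorname{Cl}(M_1).$$
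By (2), the strict transform of $\Lambda_2$ is therefore $\Lambda_1$. By normality and Step 2, $F$ induces an isomorphism of graded rings
$$\bigoplus_{m\ge0}H^0(H_2,\Lambda_2^m)\cong\bigoplus_{m\ge0}H^0(H_1,\Lambda_1^m).$$
By (P1), each $H_i$ is proper over an affine scheme, so it is the Proj of its ring. Thus $F$ is an isomorphism.

*Step 4: return to characteristic zero.* Let $Z\subset H_{1,R}\times_RH_{2,R}$ be the closure of the graph of $F$ over $\lambda\neq0$. Its generic fibre is geometrically integral. After localizing $R$, all its fibres are geometrically integral. Each $Z_k$ is then the closure of the graph of $F_k$.

By Step 3, both projections of $Z$ are isomorphisms on every closed fibre. This condition is constructible on $\operatorname{Spec}R$ [EGA, IV.9.6.1], and closed points are dense. It therefore holds at the generic point, and hence over $\mathbb C$. Equivariance and $\lambda F=\lambda$ hold by density. ∎

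## 5. Isomorphisms of Dolbeault spaces

We work over $\mathbb C$ from now on, except in Lemma 7.1.

We first describe line bundles on the universal spectral curve $\mathcal S\to A^\circ$. The argument is of Franchetta type. Sections of the Hitchin fibration were studied by Woolf [Wo].

When $(g,r)=(2,2)$, there is one extra line bundle. In this case $a\in H^0(K^2)$ is pulled back from a quadratic form on $\mathbb P^1=X/\iota$. For $a\in A^\circ$, we have $S_a=X\times_{\mathbb P^1}C$, where $C\to\mathbb P^1$ is a double cover by a smooth rational curve. Let $B_a$ be the pullback of the degree one line bundle on $C$, and let $j=(\iota,\mathrm{id})$. Then
$$B_a=\mathcal O(s+j(s))\ \text{ for all }s\in S_a,\qquad B_a^2=\pi^*K,\qquad \pi_*B_a=\mathcal O_X^{\oplus2}.\tag{3}$$
The last formula follows by base change from $C\to\mathbb P^1$. For all other $(g,r)$, put $B_a=\mathcal O$.

**Lemma 5.1.** *For every $A^\circ$-morphism $\psi:\mathcal S\to\operatorname{Pic}_{\mathcal S/A^\circ}$, there are integers $m,m'$ such that*
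$$\psi(s)\equiv\mathcal O(ms)\otimes B_a^{m'}\pmod{\pi^*\operatorname{Pic}X}\qquad(a\in A^\circ,\ s\in S_a).$$

*Proof.* Put $Y=\mathcal S\times_{A^\circ}\mathcal S$, a smooth variety. Since $Y\to\mathcal S$ has a section, $\psi$ is represented by a line bundle on $Y$.

Let $\Omega\subset X\times X$ be the set of pairs separated by $|K^r|$. Over $\Omega$, the equations $Q_a(\xi)=Q_a(\xi')=0$ are independent affine conditions on $a$. So $Y|_\Omega$ is open in an affine-space bundle over $(T^*X\times T^*X)|_\Omega$. Hence $\operatorname{Pic}(X\times X)$ surjects onto $\operatorname{Pic}(Y|_\Omega)$.

The pullback to $Y$ of the diagonal of $X\times X$ is a reduced divisor $\delta+\delta'$, where $\delta$ is the diagonal of $Y$. The divisor $\delta'$ is irreducible. For $r=2$, it is the graph of $y\mapsto-y$. For $r\ge3$, two distinct points of one fibre of $T^*X$ impose independent conditions on $(a_{r-1},a_r)$. So $\delta'\setminus\delta$ is open in an affine-space bundle over the irreducible variety of such pairs.

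If $(g,r)\ne(2,2)$, then $K^r$ is very ample. Thus $\operatorname{Pic}Y$ is generated by $\operatorname{Pic}(X\times X)$ and $\delta$.

If $(g,r)=(2,2)$, the complement of $\Omega$ also contains the graph of $\iota$. Its pullback is the sum of the graphs of the two lifts of $\iota$. So one further generator suffices, namely the graph of $j$. Now use (3). ∎

**Theorem 5.2.** *Every isomorphism $\Phi:D_1\to D_2$ is a standard isomorphism composed with a scaling.*

*Proof.* By (F4), $\Phi$ induces an isomorphism $\varphi:A_1\to A_2$ satisfying the hypothesis of Lemma 3.2. So $\varphi$ is equivariant, and the ranks and genera agree.

*Step 1: recovering the curve.* We use the dual variety method, as in [BGM] and [Fr]. Put $\Delta=A\setminus A^\circ$.

If $S_a$ is integral and singular, the affine part of $\operatorname{Pic}^0S_a$ is nontrivial and has trivial norm. Its orbits on line bundles give rational curves in $h^{-1}(a)$. Therefore $\varphi$ sends every such $a$ into $\Delta_2$.

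Assume $(g,r)\ne(2,2)$, and consider
$$I=\{(a,\xi):S_a\text{ is singular at }\xi\}.$$
For $r=2$, this is a vector bundle over $X$. For $r\ge3$, it is an affine-space bundle of rank $n-3$ over $T^*X$, because $K^r$ is very ample and $K^{r-1}$ is globally generated. Hence $\Delta$ is irreducible.

Its general spectral curve is integral. Indeed, integrality is open, and it holds for $y^r+a_r$ when $a_r$ has a double zero and a simple zero. Applying the preceding observation to $\varphi$ and its inverse gives $\varphi(\Delta_1)=\Delta_2$.

The fixed locus of the $r$-th roots of unity in $A$ is $H^0(K^r)$, and $\varphi$ is linear on it. The intersection $\Delta\cap H^0(K^r)$ is the cone over the dual variety of the $r$-canonical curve. By biduality, $\varphi|_{H^0(K^r)}$ is a scalar multiple of $\sigma^*$ for an isomorphism $\sigma:X_2\to X_1$.

The same conclusion holds for $(g,r)=(2,2)$. Here $|K^2|$ maps $X$ onto a conic with six branch points. The set $\Delta$ consists of the cone over the dual conic and the six planes annihilating the branch points. A general point of each plane has an integral spectral curve. So the linear map $\varphi$ matches the two sets of six planes. Its transpose matches the branch points, hence the conics, and lifts to the double covers.

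After composing with a standard isomorphism, we may therefore assume that $X_1=X_2$ and that $\varphi$ is a scalar $c$ on $H^0(K^r)$.

*Step 2: $\varphi$ is a scaling.* This is now clear for $r=2$, so let $r\ge3$. There are no coordinates of weight $1$ on $A$. Equivariance therefore gives
$$\varphi(a+b_{r-1}+b_r)=\varphi(a)+Tb_{r-1}+cb_r\qquad(b_i\in H^0(K^i)),\tag{4}$$
where $T$ is a linear automorphism of $H^0(K^{r-1})$.

The map $I\to\Delta$ is generically finite, so $\Delta$ is a hypersurface. Let $(a,\xi)\in I$ be general, and write $\xi=(x,y)$, with $y\ne0$. Differentiating $Q_a(\xi)=0$ and using generic smoothness gives
$$T_a\Delta=\Big\{b:\sum_i b_i(x)y^{r-i}=0\Big\}.$$
The same description holds at $\varphi(a)$, with a singular point $\xi'=(x',y')$.

The differential of $\varphi$ matches these hyperplanes. By (4), the linear forms
$$(Tb_{r-1})(x')\,y'+c\,b_r(x')\qquad\text{and}\qquad b_{r-1}(x)\,y+b_r(x)$$
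are proportional. Since $K^r$ is very ample, $x'=x$. Consequently
$$(Tb)(x)\,y'=c\,b(x)\,y\qquad\text{for all }b\in H^0(K^{r-1}).\tag{5}$$

Thus evaluation at a general point of $X$ is an eigenvector of the transpose of $T$. Infinitely many of these evaluations share an eigenvalue, and they span the dual space. So $T$ is a scalar $c'$.

After composing with scaling by $c'/c$, we may assume $c'=c$. Then (5) gives $\xi'=\xi$. Hence
$$Q_{\varphi(a)}(\xi)-c\,Q_a(\xi)$$
vanishes on $I$. By (4), this expression is independent of $a_{r-1}$ and $a_r$. For arbitrary $a_2,\dots,a_{r-2}$ and $\xi$, we can choose $a_{r-1},a_r$ so that $(a,\xi)\in I$. The expression therefore vanishes identically. Its coefficient of $y^r$ gives $c=1$, and then $\varphi=\mathrm{id}$.

*Step 3: automorphisms over $A$.* We may now assume $\varphi=\mathrm{id}$. Choose $\kappa$ with $\kappa^2=K$, and identify $P$ with $h^{-1}(A^\circ)$ by
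$$z\mapsto\pi_*(z\otimes\pi^*\kappa^{r-1}).$$
By rigidity of abelian schemes, $\Phi(z)=u(z)+z_0$, where $u$ is a group automorphism and $z_0$ is a section.

Apply Lemma 5.1 to $\psi(s)=u\big(\mathcal O(rs)\otimes\pi^*\mathcal O(-\pi(s))\big)$. Differences of points generate $J(S_a)$, so
$$u(rz-\pi^*\operatorname{Nm}z)-mz\in\pi^*J\qquad(z\in J(S_a)).$$
Thus $ru-m$ maps the connected group $P_a$ into the finite group $P_a\cap\pi^*J$. Hence $ru=m$. Comparing degrees gives $m=\pm r$, so $u=\pm1$.

By duality for $\pi$, whose relative dualizing sheaf is $\pi^*K^{r-1}$, the map $z\mapsto-z$ is $(E,\theta)\mapsto(E^*,\theta^{\mathsf T})$. This is standard duality composed with scaling by $-1$. So we may assume $u=1$.

Next apply Lemma 5.1 to $\psi(s)=z_0(a)$. Since this is independent of $s$, we get $mJ(S_a)\subset\pi^*J$, and so $m=0$.

If $(g,r)\ne(2,2)$, or if $m'$ is even, then $z_0(a)\in P_a\cap\pi^*\operatorname{Pic}X=\pi^*J[r]$. By connectedness, $z_0=\pi^*L$ for a fixed $L\in J[r]$, and $\Phi$ is standard.

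It remains to exclude $(g,r)=(2,2)$ with $m'$ odd. Then $z_0(a)=B_a\otimes\pi^*L$. The norm condition determines $L^2$, so $L$ is independent of $a$. It follows that $\Phi$ commutes with scaling.

The fixed locus of scaling in $D$ consists of $N=\mathbb P^3$ and sixteen isolated points [Hi, §7]. The point $0\in P_a$ has underlying bundle $\kappa\oplus\kappa^{-1}$, and tends to one of the isolated points as $t\to0$. By (3), its image under $\Phi$ has underlying bundle $(L\kappa)^{\oplus2}$. This bundle is semistable, so the image tends to a point of $N$. An equivariant automorphism preserves isolated fixed points, so this is a contradiction. ∎

## 6. Rigidity along the zero section

The next proposition adapts the argument of [BGHL, §§2–3]. As there, we use the vector bundle $V$ and the absence of functions of weight one on $A$. We arrange the proof so that it also covers low genus.

**Proposition 6.1.** *Let $G$ be a $\mathbb G_m$-equivariant automorphism of $H$ with $\lambda\circ G=c\lambda$ for a constant $c$. If $G|_D=\mathrm{id}$, then $G=\mathrm{id}$.*

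*Proof.* The fibre $V_E$ over $E\in N^s$ is the set of points of $H$ tending to $(0,E,0)$ as $t\to0$. Hence $G$ preserves $V_E$, and it is linear there by equivariance. It is the identity on $\ker\lambda$. Therefore
$$G(v)=v+\lambda(v)\,w(E)\qquad(v\in V_E)$$
for a section $w$ of $V$. We show that $w=0$.

Along $D^{st}$, the endomorphism $dG-1$ of $TH$ kills $TD^{st}=\ker d\lambda$. So $dG-1=\eta\otimes d\lambda$ for a section $\eta$ of $TH|_{D^{st}}$, and $d\lambda(\eta)=c-1$. On $T_E^*N^s$, the field $\eta$ is the constant vector $w(E)$.

If $c\ne1$, then $\eta/(c-1)$ splits the sequence
$$0\to TD^{st}\to TH|_{D^{st}}\to\mathcal O\to0.$$
So the Kodaira–Spencer class vanishes. This contradicts (F3), since the Kähler class is nonzero on a smooth compact Hitchin fibre. Hence $c=1$. Thus $\eta$ is a vector field on $D^{st}$, and $w(E)$ is a Higgs field on $E$.

By (F1) and (F4), $\mathcal O(D^{st})=\mathbb C[A]$. So $\eta$ descends to a polynomial vector field $\bar\eta$ on $A$. Differentiation along a constant vector in a cotangent fibre lowers weight by one. The coordinates of $A$ have weight at least $2$, so all components of $\bar\eta$ have positive weight. Therefore $\bar\eta(0)=0$.

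The curve $t\mapsto h(E,t\,w(E))$ is an integral curve of $\bar\eta$ starting at $0$, so it is constant. Thus $w(E)$ is nilpotent for every $E$. By (F2), it vanishes for general $E$. Hence $w=0$, and $G$ is the identity on the dense open set $V$. ∎

**Proof of Theorem A.** Extend $f$ to $F:H_1\to H_2$ by Theorem 4.2. By Theorem 5.2, the ranks agree and $F|_{D_1}=\gamma\circ t$, with $\gamma$ standard and $t$ a scaling. Proposition 6.1 gives $t^{-1}\gamma^{-1}F=\mathrm{id}$. Since $F$ and $\gamma$ preserve $\lambda$, we have $t=1$. Hence $f=\gamma$.

It remains to find the triples $(\sigma,\epsilon,L)$ acting trivially on $M$. Such a triple acts trivially on $H$ by density, and hence on $D$ and $A$.

* Its action on $\mathbb PH^0(K^r)$ forces $\sigma=\mathrm{id}$, except that $\sigma=\iota$ is possible when $g=r=2$. In that case $\iota$ does act trivially on $M$ [HL].
* If $r\ge3$, duality acts by $-1$ on $H^0(K^3)$, so $\epsilon=1$. If $r=2$, duality acts trivially on $M$.
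* The twist by $L$ translates $P_a$ by $\pi^*L$, so $L$ must be trivial.

This gives the stated groups. ∎

## 7. The Hodge space and $\mathrm{GL}_r$

We need the following fact, for which §2 gives a short proof.

**Lemma 7.1.** $\mathcal O(M)=\mathbb C$.

*Proof.* Given $v\in\mathcal O(M)$, define $\tilde v(t\cdot x)=v(x)$ on $H\setminus D$. Choose $m$ such that $\lambda^m\tilde v$ is regular on $H$. Spread out, and invert all primes up to $m$.

By (1), $v_k=\sum_jq_j\circ\chi$, with $q_j\in k[A']$ of weight $j$. Then
$$\tilde v_k=\sum_j\lambda^{-pj}\,q_j\circ\chi.$$
Since $\chi|_{D_k}$ is dominant, the top nonzero term gives a pole of order $pj$ along $D_k$. As $p>m$, only $j=0$ occurs. So $v$ is constant on every closed fibre, and hence constant. ∎

**Proof of Theorem B.** The Dolbeault statement is Theorem 5.2.

By Lemma 7.1, $\mathcal O(H)=\mathbb C[\lambda]$, and $D$ is the only fibre of $\lambda$ with nonconstant functions. So an isomorphism $H_1\to H_2$ multiplies $\lambda$ by a constant, which we make $1$ by scaling.

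By Theorem A, it is then standard on each nonzero fibre. There are finitely many standard isomorphisms, so one of them agrees with it on infinitely many fibres, and hence everywhere.

Finally, Proposition 6.1 shows that $\mathbb C^*\times\Gamma$ acts faithfully on $D$. ∎

Let $J^\natural$ be the group of rank one connections. The moduli space of $\mathrm{GL}_r$-connections is $\widehat M=(M\times J^\natural)/J[r]$, via tensor product.

**Corollary 7.2.** *The automorphisms of $\widehat M$ are exactly the maps*
$$E\otimes\ell\longmapsto\sigma^*E^\epsilon\otimes\beta(\ell)\otimes\ell_0\qquad(E\in M,\ \ell\in J^\natural).$$
*Here $\sigma\in\operatorname{Aut}X$, $\epsilon=\pm1$, $\ell_0\in J^\natural$, and $\beta$ is an algebraic group automorphism of $J^\natural$ with $\beta(\ell)=\sigma^*\ell^\epsilon$ on $J[r]$.*

*Proof.* These maps clearly descend to automorphisms of the quotient.

Conversely, $M$ is unirational because $N$ is. So any morphism $M\to J^\natural$ lands in a fibre of $J^\natural\to J$. That fibre is an affine space, so the morphism is constant by Lemma 7.1.

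An automorphism $f$ of $\widehat M$ therefore descends along $\det:\widehat M\to J^\natural$. Every automorphism of the variety $J^\natural$ is a group automorphism $\beta$ followed by a translation; this follows from the proof of [BBS, Theorem 3.1] and the functoriality of the universal vector extension. We remove the translation by tensoring.

Then $E\mapsto f(E\otimes\ell)\otimes\beta(\ell)^{-1}$ is a family of automorphisms of $M$, parametrized by $\ell\in J^\natural$. Since $\Gamma$ is finite and $J^\natural$ is irreducible, the family is a single standard automorphism. Taking $\ell\in J[r]$ gives the condition on $\beta$. ∎

## References

* [Al] J. Alper, *Adequate moduli spaces and geometrically reductive group schemes*, Algebr. Geom. 1 (2014).
* [Ba] D. Baraglia, *Classification of the automorphism and isometry groups of Higgs bundle moduli spaces*, arXiv:1411.2228.
* [BB] R. Bezrukavnikov, A. Braverman, *Geometric Langlands correspondence for D-modules in prime characteristic: the GL(n) case*, Pure Appl. Math. Q. 3 (2007).
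* [BBS] D. Baraglia, I. Biswas, L. Schaposnik, *Automorphisms of $\mathbb C^*$ moduli spaces associated to a Riemann surface*, SIGMA 12 (2016), 007.
* [BGHL] I. Biswas, T. Gómez, N. Hoffmann, M. Logares, *Torelli theorem for the Deligne–Hitchin moduli space*, arXiv:0901.0021.
* [BGM] I. Biswas, T. Gómez, V. Muñoz, *Automorphisms of moduli spaces of vector bundles over a curve*, Expo. Math. 31 (2013).
* [BH] I. Biswas, S. Heller, *On the automorphisms of a rank one Deligne–Hitchin moduli space*, arXiv:1704.04924.
* [BK] A. Belov-Kanel, M. Kontsevich, *Automorphisms of the Weyl algebra*, Lett. Math. Phys. 74 (2005).
* [BM] I. Biswas, V. Muñoz, *Torelli theorem for moduli spaces of SL(r,C)-connections on a compact Riemann surface*, arXiv:math/0702579.
* [BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. 398 (1989).
* [CZ] M. de Cataldo, S. Zhang, *Projective completion of moduli of t-connections on curves in positive and mixed characteristic*, arXiv:2104.12209.
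* [De] O. Debarre, *Higher-Dimensional Algebraic Geometry*, Springer, 2001.
* [DN] J.-M. Drézet, M. S. Narasimhan, *Groupe de Picard des variétés de modules de fibrés semi-stables sur les courbes algébriques*, Invent. Math. 97 (1989).
* [EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique*.
* [Fa] G. Faltings, *Stable G-bundles and projective connections*, J. Algebraic Geom. 2 (1993).
* [Fr] R. Fringuelli, *Automorphisms of moduli spaces of principal bundles over a smooth curve*, arXiv:2112.08750.
* [Gr] M. Groechenig, *Moduli of flat connections in positive characteristic*, arXiv:1201.0741.
* [HHZ] Z. Hu, P. Huang, R. Zong, *Generalized Deligne–Hitchin twistor spaces: construction and properties*, arXiv:2010.06893.
* [Hi] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).
* [HL] V. Heu, F. Loray, *Flat rank 2 vector bundles on genus 2 curves*, arXiv:1401.2449.
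* [KP] A. Kouvidakis, T. Pantev, *The automorphism group of the moduli space of semistable vector bundles*, Math. Ann. 302 (1995).
* [Lan] A. Langer, *Semistable modules over Lie algebroids in positive characteristic*, Doc. Math. 19 (2014).
* [Lau] G. Laumon, *Un analogue global du cône nilpotent*, Duke Math. J. 57 (1988).
* [LP] Y. Laszlo, C. Pauly, *On the Hitchin morphism in positive characteristic*, IMRN (2001), no. 3.
* [Mi] J. Milne, *Abelian varieties*, in Arithmetic Geometry, Springer, 1986.
* [MS] J. Marché, C.-L. Simon, *Automorphisms of character varieties*, Ann. H. Lebesgue 4 (2021).
* [Ni] N. Nitsure, *Moduli space of semistable pairs on a curve*, Proc. London Math. Soc. 62 (1991).
* [NR] M. S. Narasimhan, S. Ramanan, *Moduli of vector bundles on a compact Riemann surface*, Ann. of Math. 89 (1969).
* [S1] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety II*, Publ. Math. IHÉS 80 (1994).
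* [S2] C. Simpson, *The Hodge filtration on nonabelian cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).
* [Ts] Y. Tsuchimoto, *Endomorphisms of Weyl algebra and p-curvatures*, Osaka J. Math. 42 (2005).
* [Wo] M. Woolf, *Mordell–Weil groups of linear systems and the Hitchin fibration*, arXiv:1706.09515.
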